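\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\p}{\bm p}
\newcommand{\q}{\bm q}
\newcommand{\gam}{\bm\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\begin{document}

\title{Optimal size of catalysts for thermal operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many energy levels does a catalyst need in order to enable a thermodynamic transformation? We study this question for energy-incoherent states and for catalysts that are returned exactly and without correlations. The answer depends on the gap $\eps$ by which the transformation obeys the second laws. We first show that $O(1/\eps)$ levels suffice, uniformly on compact families of full-rank transformations with strictly ordered extreme slopes, and we give a three-level system for which $\Omega(1/\eps)$ levels are necessary. Secondly, we find the exchange rate between the dimension of a catalyst and the width $E$ of its energy spectrum. When a single second law is close to quadratic saturation, the logarithm of the least dimension is $\max(\Lambda-\beta E,0)+O(\ln 1/\eps)$, with an explicit $\Lambda\propto\eps^{-1/2}$. Finally, we use these results to obtain the leading constant in the size of entanglement catalysts near such points, and to show that a $k$-level catalyst cools to within $O(1/k)$ of the ultimate limit.
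\end{abstract}

\maketitle

\section{Introduction}

A small system in contact with a heat bath cannot reach every state of lower free energy. For states diagonal in the energy eigenbasis, the allowed transitions are described by thermomajorisation~\cite{Janzing,HO}, and many pairs of states cannot be connected in either direction. Some of these pairs become connected in the presence of a strict catalyst, an auxiliary system that ends the process in its initial state and uncorrelated with the main system~\cite{JP,Brandao}.

Czartowski and de Oliveira Junior~\cite{CdO} studied how such a catalyst enlarges the set of reachable states, known as the future thermal cone. They enclosed the enlarged cone in a polytope fixed by the first and last slopes of the thermomajorisation curve. Building on Refs.~\cite{SG,GG}, they also bounded the dimension of the catalyst from below. Their results neither guarantee that a catalyst exists nor bound its dimension from above.

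Much is known about existence. Klimesh~\cite{Klimesh} and Turgut~\cite{Turgut} settled it for uniform Gibbs states, and an embedding~\cite{Brandao} carries their result to rational Gibbs weights. For arbitrary weights, a strict decrease of all R\'enyi divergences, including those of infinite order, is sufficient~\cite{MPST,Farooq,Verhagen}.

Less is known about size. No fixed dimension is enough for all transformations~\cite{DK}. The bound of Ref.~\cite{CdO} cannot detect this for a fixed initial state, since it then takes only finitely many values. The strongest result we know of is due to Kim and Lee~\cite{KL} and concerns entanglement, which corresponds to trivial Hamiltonians for both system and catalyst. They showed that the logarithm of the catalyst dimension is $\Theta(\delta^{-1/2})$ in the worst case, where $\delta$ is a normalised margin in the R\'enyi inequalities, and they left the optimal constants open. A thermodynamic catalyst, however, also has an energy spectrum that can be designed. This leads to our main question:
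\begin{tcolorbox}[colback=green!8,colframe=green!40!black,boxrule=0pt,leftrule=2pt,sharp corners]
\emph{What is the smallest catalyst that enables a thermodynamic transformation, and how does its size depend on the range of energies available to it?}
\end{tcolorbox}

We give two answers in terms of the gap $\eps$ in the second laws. If the Hamiltonian of the catalyst is unrestricted, the worst-case dimension on compact families of transformations is $\Theta(1/\eps)$ (Theorems~\ref{thm:upper} and~\ref{thm:qutrit}). This fixes the dimension itself, and not only its logarithm, up to a constant factor. If the spectrum is confined to a window, then near a simple boundary point of the cone each $k_BT$ of width saves one nat of dimension, and we determine the total cost with its exact leading constant (Theorem~\ref{thm:trade}). Restricting the catalyst to a trivial Hamiltonian is therefore harmless for existence, but it can be exponentially expensive.

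Section~\ref{sec:frame} sets up the problem and recasts it as a question about convolutions. Section~\ref{sec:main} describes the catalytic cones and then presents the dimension bounds and the trade-off with energy. Section~\ref{sec:apps} treats entanglement catalysis and cooling, and Sec.~\ref{sec:sum} discusses what remains open. The longer proofs are given in the Appendices.

\section{Framework}\label{sec:frame}

\subsection{Catalytic thermal operations}

We fix an inverse temperature $0<\beta<\infty$ and a $d$-level system with energies $E_i$, which may be degenerate. Its Gibbs distribution is $\gamma_i\propto e^{-\beta E_i}$. Energy-incoherent states are probability vectors $\p,\q\in\Delta_d$. The \emph{slopes} of $\p$ are the ratios $p_i/\gamma_i$, ordered as $s_1(\p)\geq\dots\geq s_d(\p)$.

As in Ref.~\cite{CdO}, we identify convertibility under thermal operations with thermomajorisation, $\p\succ_\beta\q$. We use its standard dual form~\cite{Blackwell}: $\p\succ_\beta\q$ if and only if
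\begin{equation}\label{eq:dual}
\sum_i(p_i-t\gamma_i)_+\geq\sum_i(q_i-t\gamma_i)_+\quad\text{for all }t>0,
\end{equation}
where $(u)_+=\max(u,0)$. The two sides are the Legendre transforms of the two thermomajorisation curves.

A catalyst of dimension $k$ has a state $\bm c\in\Delta_k$ and a Gibbs distribution $\bm g\in\Delta_k$. Every full-rank $\bm g$ arises from some Hamiltonian. The catalyst \emph{enables} $\p\to\q$ if $\p\otimes\bm c\succ_\beta\q\otimes\bm c$ with respect to $\gam\otimes\bm g$. Coherence in the catalyst would not help, because thermal operations commute with time translations and the catalyst can thus be dephased.

\begin{defn}[Minimal dimension]
The bandwidth of a catalyst is $\ln(g_{\max}/g_{\min})$, the width of its spectrum in units of $k_BT$. We write $K_B(\p,\q)$ for the least dimension of a catalyst of bandwidth at most $B$ that enables $\p\to\q$, and we set $K=K_\infty$. The $k$-level future cone is
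\begin{equation}
\T^{(k)}(\p)=\{\q\in\Delta_d: K(\p,\q)\leq k\}.
\end{equation}
\end{defn}

Thus $K_0$ refers to catalysts with a trivial Hamiltonian, and $\T^{(1)}(\p)$ is the ordinary future thermal cone.

\subsection{Mathematical preliminaries}

For a function or measure $\mu$ on the real line, write $\hat\mu(\alpha)=\int e^{\alpha x}\,d\mu(x)$. This transform turns convolutions into products. The next two objects are thermal versions of those used for entanglement in Refs.~\cite{Turgut,PP,KL}.

\begin{defn}[Hinge and gap functions]
The hinge function of $\p\to\q$ is
\begin{equation}\label{eq:h}
h_{\p,\q}(x)=\sum_i\big[(p_ie^{-x}-\gamma_i)_+-(q_ie^{-x}-\gamma_i)_+\big],
\end{equation}
and its gap function is $G_{\p,\q}=\hat h_{\p,\q}$. We omit the subscripts when no confusion can arise.
\end{defn}

By Eq.~\eqref{eq:dual}, $\p\succ_\beta\q$ means $h\geq0$, and $h\equiv0$ means that the two curves coincide. The function $h$ is continuous, piecewise affine in $e^{-x}$, and zero for large $x$. Normalisation gives a second expression,
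\begin{equation}\label{eq:h2}
h(x)=\sum_i\big[(\gamma_i-p_ie^{-x})_+-(\gamma_i-q_ie^{-x})_+\big].
\end{equation}
For very negative $x$, therefore, $h$ equals the constant $h_-=\sum_{p_i=0}\gamma_i-\sum_{q_i=0}\gamma_i$. If $h_-\neq0$, then $G(\alpha)$ is infinite for $\alpha\leq0$, with the sign of $h_-$.

For full-rank states, $h$ has compact support and $G$ is entire. Termwise integration for $\operatorname{Re}\alpha>1$ and analytic continuation give
\begin{equation}\label{eq:G}
G(\alpha)=\frac{Z_{\p}(\alpha)-Z_{\q}(\alpha)}{\alpha(\alpha-1)},\quad Z_{\p}(\alpha)=\sum_ip_i^\alpha\gamma_i^{1-\alpha}.
\end{equation}
For real $\alpha\neq0$, the inequality $G(\alpha)\geq0$ is the second law of order $\alpha$~\cite{Brandao}. At $\alpha=0$ it reads $D(\gam\|\p)\geq D(\gam\|\q)$, where $D$ is the relative entropy.

We will use the following \emph{endpoint property}. If $h\not\equiv0$, then $h$ has a strict sign just inside the right end of its support, and $G(\alpha)$ has this sign for all large $\alpha$. If the support is compact, the same holds at the left end for $\alpha\to-\infty$. In particular, for full-rank $\p$, the condition $G\geq0$ forces $s_1(\q)\leq s_1(\p)$ and $s_d(\q)\geq s_d(\p)$. These two inequalities define the polytope of Ref.~\cite{CdO}. Most of our quantitative results concern its interior.

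\begin{defn}[Nested triples and their gap]
A triple $(\gam,\p,\q)$ of full-rank vectors is nested if $s_1(\p)>s_1(\q)$ and $s_d(\p)<s_d(\q)$. Its gap is
\begin{equation}
\eps=\min_{\alpha\in\mathbb R}G(\alpha).
\end{equation}
\end{defn}

The minimum exists, because Eq.~\eqref{eq:G} shows that $G(\alpha)\to\infty$ as $\alpha\to\pm\infty$, locally uniformly in the triple. For a nested triple, $h$ is supported between $x_-=\ln s_d(\p)$ and $x_+=\ln s_1(\p)$. Equations~\eqref{eq:h} and~\eqref{eq:h2} give
\begin{equation}\label{eq:ends}
h(x_\pm\mp t)\geq\tfrac12\gamma_{\min}t\quad\text{for }0\leq t\leq\tau_0,
\end{equation}
where $\tau_0=\min\big\{1,\ln\frac{s_1(\p)}{s_1(\q)},\ln\frac{s_d(\q)}{s_d(\p)}\big\}$.

\begin{lem}[Catalysts as convolution kernels]\label{lem:conv}
$K_B(\p,\q)$ is the least $k\geq1$ for which there are real numbers $y_1,\dots,y_k$, not necessarily distinct, and weights $w_j>0$ with $w_{\max}/w_{\min}\leq e^B$, such that $\nu=\sum_jw_j\delta_{y_j}$ satisfies
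\begin{equation}\label{eq:conv}
(h*\nu)(x)=\sum_jw_jh(x-y_j)\geq0\quad\text{for all }x.
\end{equation}
\end{lem}
\begin{proof}
The hinge function of $\p\otimes\bm c\to\q\otimes\bm c$ is $\sum_{c_j>0}g_jh(x-y_j)$ with $y_j=\ln(c_j/g_j)$. Conversely, given $\nu$, take $g_j\propto w_j$ and $c_j\propto w_je^{y_j}$. Normalising these vectors rescales and translates $\nu$, which preserves Eq.~\eqref{eq:conv}.
\end{proof}

\section{Main results}\label{sec:main}

We first record exactly when a catalyst exists. We then bound its dimension from both sides, and finally take its bandwidth into account.

\subsection{Catalytic thermal cones}

\begin{thm}[Exact catalytic cones]\label{thm:cones}
For any $\p,\q\in\Delta_d$, a catalyst enabling $\p\to\q$ exists if and only if $h\equiv0$ or $G(\alpha)>0$ for all real $\alpha$. It can then be chosen with a trivial Hamiltonian.
\end{thm}

The proof is in Appendix~\ref{app:sample}. Fixing $\p$ gives the catalytic future, and fixing $\q$ gives the catalytic past. Most of this statement is known, namely for rational $\gam$~\cite{Klimesh,Turgut,Brandao} and under strict inequalities at the limiting orders~\cite{MPST,Farooq,Verhagen}. It adds only the remaining cases, such as irrational $\gam$ with equal extreme slopes. For a nested triple it says that a catalyst exists exactly when $\eps>0$. Our main concern is what happens to that catalyst as $\eps\to0$.

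\subsection{Optimal dimension of a thermal catalyst}

Real zeros of $G$ forbid catalysis. Complex zeros make it expensive, in the same way that a complex root of a polynomial bounds the degree of its multiples with non-negative coefficients~\cite{Meissner,Curtiss}.

\begin{prop}[Bounds from complex zeros]\label{prop:zeros}
Consider a nested triple with $\eps>0$, and suppose that $G(a+i\theta)=0$ with $a\in\mathbb R$ and $\theta>0$. Let $L=x_+-x_-$ and $\tau=\min(\tau_0,\frac{\pi}{2\theta})$. Then
\begin{align}
K&>\frac{\pi}{\theta L},\label{eq:low1}\\
K_B\,e^B&\geq\frac{\gamma_{\min}\theta\tau^3}{3\pi G(0)}\,e^{|a|(\pi/\theta-\tau)}.\label{eq:low2}
\end{align}
\end{prop}
\begin{proof}
Take $\nu$ as in Lemma~\ref{lem:conv}, with $k$ terms and $\sum_jw_j=1$. Put $F=h*\nu\geq0$ and $x_0=x_++\max_jy_j$. By Eq.~\eqref{eq:ends}, $F(x_0-t)\geq w_{\min}\gamma_{\min}t/2$ for $0\leq t\leq\tau$. Since $\hat F=G\hat\nu$ vanishes at $a+i\theta$,
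\begin{equation}\label{eq:sine}
\int_0^\infty F(x_0-t)\,e^{-at}\sin(\theta t)\,dt=0.
\end{equation}

If two consecutive points $y_j$ are more than $L$ apart, the terms on either side contribute to $F$ on disjoint sets, so either side satisfies Eq.~\eqref{eq:conv} alone. For $k=K$ this cannot happen, and $F$ is supported in $[x_0-kL,x_0]$. Equation~\eqref{eq:sine} then requires $kL>\pi/\theta$.

For Eq.~\eqref{eq:low2}, let $k=K_B$ and $a\geq0$. The integrand in Eq.~\eqref{eq:sine} is non-negative on $[0,\pi/\theta]$. Using $\sin\theta t\geq2\theta t/\pi$, the interval $[0,\tau]$ contributes at least $w_{\min}\gamma_{\min}e^{-a\tau}\theta\tau^3/(3\pi)$. The range $t>\pi/\theta$ contributes at most $e^{-a\pi/\theta}\int F=e^{-a\pi/\theta}G(0)$ in absolute value. Comparing the two and using $ke^Bw_{\min}\geq1$ proves the claim. For $a<0$, argue from the left end of the support.
\end{proof}

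Complex zeros approach the real axis when a second law is about to be saturated. The simplest way for this to happen is the following.

\begin{defn}[Simple contact]
A nested triple is a simple contact if its gap function $G^\circ$ is non-negative on $\mathbb R$, vanishes at exactly one real point $\alpha^\circ$, and has positive second derivative there.
\end{defn}

\begin{lem}[Zeros near a simple contact]\label{lem:loc}
For triples with $\eps>0$ close enough to a simple contact, $G$ has a unique minimiser $\alpha_*$. For $m\in\{0,\eps^2\}$, the two zeros of $G-m$ near $\alpha^\circ$ are $a\pm i\theta$ with
\begin{equation}\label{eq:loc}
a=\alpha_*+O(\eps),\quad\theta=\sqrt{\frac{2\eps}{G''(\alpha_*)}}\,\big[1+O(\eps)\big].
\end{equation}
\end{lem}
\begin{proof}
As the triple tends to the contact, $G\to G^\circ$ locally uniformly on $\mathbb C$, and $G$ stays large for large real $|\alpha|$. Every minimiser is thus near $\alpha^\circ$, where $G''>0$, so it is unique. Write $G(\alpha_*+z)=\eps+v(z)^2$. Here $v$ is analytic and invertible on a disc of fixed radius, and real on the real axis. Its inverse is $z=\sqrt{2/G''(\alpha_*)}\,v+c_2v^2+O(v^3)$, with $c_2$ real and bounded. Substituting $v=\pm i\sqrt{\eps-m}$ gives Eq.~\eqref{eq:loc}.
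\end{proof}

Together with Eq.~\eqref{eq:low1}, this shows that near every simple contact
\begin{equation}\label{eq:sqrt}
K\geq\frac{\pi}{L}\sqrt{\frac{G''(\alpha_*)}{2\eps}}\,\big[1-O(\eps)\big].
\end{equation}
Our first main result limits how fast $K$ can diverge, whatever the number and the order of the contacts.

\begin{thm}[Linear dimension bound]\label{thm:upper}
For every compact set $\mathcal F$ of nested triples there is a constant $C$ such that each triple in $\mathcal F$ with $\eps>0$ satisfies
\begin{equation}
K(\p,\q)\leq C/\eps.
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:upper}. The points $y_j$ of the catalyst fill a window of length $O(\eps^{-1/2})$ with spacing of order $\eps^{1/2}$. Equation~\eqref{eq:sqrt} accounts for the length of the window only. The next theorem shows that the fine spacing is also unavoidable, already for one fixed state of a three-level system.

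Let $\varphi=(1+\sqrt5)/2$ and $\mathcal N=\varphi^4+\varphi^6$. Since $\varphi^6=4\varphi^3+1$, the following are probability vectors:
\begin{equation}\label{eq:example}
\begin{aligned}
\gam&=(4\varphi^3,\varphi^4,1)/\mathcal N,\\
\p&=(4\varphi^3,1,\varphi^4)/\mathcal N,\\
\q^\circ&=(4\varphi,\varphi^6,\varphi^{-2})/\mathcal N.
\end{aligned}
\end{equation}
The state $\p$ is the Gibbs state with its two excited populations exchanged. We describe targets near $\q^\circ$ by the smooth local coordinates $(\eta,\zeta)$ defined by
\begin{equation}\label{eq:coords}
\q=(1-\eta)\big[\q^\circ+\zeta(1,0,-1)\big]+\eta\gam.
\end{equation}

\begin{thm}[Optimality for $d=3$]\label{thm:qutrit}
The triple $(\gam,\p,\q^\circ)$ is a simple contact with $\alpha^\circ=1/2$. There are $c_0,\eta_0>0$ such that, uniformly for $0<\eta\leq\eta_0$ and $\zeta^2\leq c_0\eta$, the target~\eqref{eq:coords} has $\eps=\Theta(\eta)$ and
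\begin{equation}\label{eq:law}
K(\p,\q)=\Theta\big(\eps^{-1/2}+|\zeta|\,\eps^{-3/2}\big).
\end{equation}
In particular, $K=\Theta(1/\eps)$ for $\zeta^2=c_0\eta$.
\end{thm}

The proof is in Appendix~\ref{app:qutrit}. Both Theorem~\ref{thm:upper} and Eq.~\eqref{eq:sqrt} are therefore optimal in order, and every exponent between $1/2$ and $1$ occurs along some path to $\q^\circ$. The proof also shows that $G(1/2)<0$ for $\eta=0$ and small $\zeta\neq0$. Hence the second laws can fail inside the polytope of Ref.~\cite{CdO}, contrary to a remark in the outlook of that work.

These bounds tell us how quickly the $k$-level cones fill the catalytic cone. Distances below are in the $\ell_1$ norm.

\begin{cor}[Convergence of the cones]\label{cor:rate}
(i) If $\p$ has full rank and $G_{\p,\q}\geq0$ on $\mathbb R$, then $\q$ is within $C/k$ of $\T^{(k)}(\p)$, with $C$ independent of $k$. The constant is uniform on compact sets of nested triples. (ii) For the system~\eqref{eq:example} there are $c>0$ and catalytically reachable states $\q_k\to\q^\circ$ whose distance from $\T^{(k)}(\p)$ is at least $c/k$ for all large $k$.
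\end{cor}
\begin{proof}
(i) Let $\q'=(1-\eta)\q+\eta\gam$. Convexity of $(\cdot)_+$ gives
\begin{equation}\label{eq:mix}
h_{\p,\q'}\geq(1-\eta)h_{\p,\q}+\eta h_{\p,\gam}.
\end{equation}
If $(\gam,\p,\q)$ ranges over a compact set of nested triples, so does $(\gam,\p,\q')$ for $\eta\in[0,1]$. Its gap is at least $\eta\min G_{\p,\gam}$, and this minimum is bounded away from zero. Theorem~\ref{thm:upper} gives $K(\p,\q')=O(1/\eta)$, and we take $\eta$ of order $1/k$. Equal extreme slopes are treated in Appendix~\ref{app:upper}.

(ii) Let $\q_k$ have coordinates $\eta=c_1/k$ and $\zeta=\sqrt{c_0\eta}/2$. For large $k$, all states within a small multiple of $\eta$ from $\q_k$ have coordinates in $[\eta/2,2\eta]\times[\zeta/2,\sqrt2\zeta]$. By Eq.~\eqref{eq:law} they need $\Omega(1/\eta)$ levels, which exceeds $k$ if $c_1$ is small.
\end{proof}

\subsection{Trading dimension for energy}

Equation~\eqref{eq:low2} shows that a catalyst with few levels needs a wide spectrum. Our second main result is that this obstruction is exact to leading order, at every bandwidth.

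\begin{thm}[Dimension--energy trade-off]\label{thm:trade}
Every simple contact has a neighbourhood in which all triples with $\eps>0$ satisfy
\begin{equation}\label{eq:trade}
\ln K_B=\max(\Lambda-B,0)+O\big(\ln\tfrac1\eps\big),
\end{equation}
uniformly in $B\in[0,\infty]$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\pi|\alpha_*|\sqrt{\frac{G''(\alpha_*)}{2\eps}}.
\end{equation}
\end{thm}
\begin{proof}
Lemma~\ref{lem:loc} gives $\pi|a|/\theta=\Lambda+O(\sqrt\eps)$. Equation~\eqref{eq:low2} then yields $\ln K_B\geq\Lambda-B-\frac12\ln\frac1\eps-O(1)$, and trivially $\ln K_B\geq0$. Matching catalysts are built in Appendix~\ref{app:upper}.
\end{proof}

For the system~\eqref{eq:example}, the factorisation~\eqref{eq:factor} below gives
\begin{equation}
\Lambda=\frac{2\pi\ln\varphi}{5^{1/4}\varphi^3}\,\frac{1+o(1)}{\sqrt\eps}\approx\frac{0.48}{\sqrt\eps}.
\end{equation}
The same transformation thus needs $e^{\Lambda(1+o(1))}$ levels when the catalyst is degenerate, and only $O(1/\eps)$ levels when its spectrum is free. A polynomial number of levels becomes possible precisely when the bandwidth reaches $\Lambda-O(\ln 1/\eps)$.

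\section{Applications}\label{sec:apps}

\subsection{Schmidt rank of entanglement catalysts}

A pure state with Schmidt probabilities $\q$ can be turned into one with Schmidt probabilities $\p$ by local operations and classical communication exactly when $\p$ majorises $\q$~\cite{Nielsen}. The least Schmidt rank of a pure catalyst is therefore $K_0(\p,\q)$ for uniform $\gam$. Let $\Delta H(\alpha)=H_\alpha(\q)-H_\alpha(\p)$, where $H_\alpha(\p)=\frac{\operatorname{sgn}\alpha}{1-\alpha}\ln\sum_ip_i^\alpha$ is the R\'enyi entropy.

\begin{cor}[Leading constant for entanglement]
Let catalytically convertible pairs tend to a simple contact with $\alpha^\circ\neq0$. Let $\Delta H_{\min}$ be the minimum of $\Delta H$ on a small fixed interval around $\alpha^\circ$. Then
\begin{equation}
\ln K_0=\pi|\alpha^\circ|\sqrt{\frac{\Delta H''(\alpha^\circ)}{2\,\Delta H_{\min}}}\,\big[1+o(1)\big].
\end{equation}
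\end{cor}
\begin{proof}
By Eq.~\eqref{eq:G}, $G=u\,\Delta H$, where $|\alpha|u$ is the logarithmic mean of $Z_{\p}$ and $Z_{\q}$. Near the contact, $u$ is positive and smooth in all variables. It therefore cancels from $G''(\alpha_*)/\eps$ up to a factor $1+o(1)$. Now apply Theorem~\ref{thm:trade} with $B=0$.
\end{proof}

Kim and Lee~\cite{KL} constructed such contacts for every $d\geq4$ and obtained the exponent $-1/2$ there. The corollary supplies the prefactor.

\subsection{Cooling with a catalyst of finite size}

Reference~\cite{CdO} bounds the heat that a strict catalyst can help to remove from a system. We can now say how closely the true limit is approached with $k$ levels. Define
\begin{align}
Q_k&=\inf\Big\{\sum_iE_i(q_i-p_i):\q\in\T^{(k)}(\p)\Big\},\\
Q_\infty&=\min\Big\{\sum_iE_i(q_i-p_i):G_{\p,\q}\geq0\text{ on }\mathbb R\Big\}.
\end{align}

\begin{cor}[Cooling with $k$ levels]
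For every full-rank $\p$ there is a constant $C$ such that $Q_\infty\leq Q_k\leq Q_\infty+C/k$ for all $k$.
\end{cor}
\begin{proof}
By the endpoint property, the states with $G_{\p,\q}\geq0$ lie in a compact polytope of full-rank states. They form a closed subset of it, so the minimum is attained. The first inequality follows from Theorem~\ref{thm:cones}. The second follows from Corollary~\ref{cor:rate}(i) applied to a minimiser.
\end{proof}

\section{Summary and discussion}\label{sec:sum}

We have determined the worst-case dimension of a strict thermal catalyst on compact families of nested transformations. It grows at most as the inverse of the gap in the second laws, and a three-level system attains this rate. Near a simple contact we have also found the cost at every bandwidth: up to a logarithmic correction, it is the single number $\Lambda$, which can be paid in any combination of log-dimension and energy.

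These results have three limitations. First, the constant in Theorem~\ref{thm:upper} comes from a compactness argument. It is not explicit, and we have not shown that it stays bounded as the extreme slopes of $\p$ and $\q$ merge, a regime that the entanglement bound of Ref.~\cite{KL} does cover. Secondly, Theorem~\ref{thm:trade} does not treat several simultaneous contacts or contacts of higher order. Thirdly, Eq.~\eqref{eq:law} relies on the slopes of $\p$ and $\q^\circ$ being powers of one number. Near a general simple contact we know only that $K$ lies between the orders $\eps^{-1/2}$ and $\eps^{-1}$. It would be interesting to learn whether the exponent there is set by the Diophantine properties of the logarithms of the slopes.

\appendix

\section{From smooth profiles to finite catalysts}\label{app:sample}

We look for a smooth positive solution of Eq.~\eqref{eq:conv} and then sample it on a grid. Non-negative convolutions were studied in Ref.~\cite{DE}. The use of a wide Gaussian follows Ref.~\cite{MAS}, and continuous multipliers are also discretised in Ref.~\cite{KL}. Here we need to keep the number of sampling points optimal.

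Fix $R,M\geq1$ and $\sigma\in(0,1]$. We call an absolutely continuous function $h$ \emph{admissible} if $|h|\leq M$, the derivative $h'$ has total variation at most $M$, and there is an interval $[x_-,x_+]\subset[-R,R]$ outside which $h$ vanishes and for which
\begin{equation}
h(x_\pm\mp t)\geq
\begin{cases}
0&\text{for }0\leq t\leq3\sigma,\\
1/M&\text{for }\sigma\leq t\leq2\sigma.
\end{cases}
\end{equation}
Note that $|h'|\leq M$. By Eq.~\eqref{eq:ends}, the hinge functions of a compact set of nested triples are admissible with common parameters. We also fix $A\geq1$ such that
\begin{equation}\label{eq:A}
e^{A\sigma}\geq12RM^2/\sigma.
\end{equation}

A \emph{profile} is a positive function $\Phi$ with locally Lipschitz derivative that satisfies $|\Phi'|\leq A\Phi$ and $|\Phi''|\leq A^2\Phi$ almost everywhere. We further require an interval $[y_-,y_+]$, its \emph{core}, such that $\Phi(y)\propto e^{Ay}$ for $y\leq y_-$ and $\Phi(y)\propto e^{-Ay}$ for $y\geq y_+$. Convolving a profile with a non-zero finite positive measure on $[0,T]$ gives a profile with core $[y_-,y_++T]$.

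For $\kappa\in(0,1]$, let $\Phi_\kappa=e^{-V}$, where $V(0)=0$ and $V'(y)$ is $\kappa y$ clipped to $[-A,A]$. This is a profile with core $[-A/\kappa,A/\kappa]$.

\begin{lem}[Smoothing]\label{lem:smooth}
A real measure $\mu$ on $[-R,R]$ of total variation $\|\mu\|$ satisfies
\begin{equation}
\mu*\Phi_\kappa\geq\Big[\min_{|\alpha|\leq A}\hat\mu(\alpha)-\tfrac12\kappa R^2e^{AR}\|\mu\|\Big]\Phi_\kappa.
\end{equation}
\end{lem}
\begin{proof}
Since $0\leq V''\leq\kappa$, we have $\Phi_\kappa(x-t)/\Phi_\kappa(x)=e^{V'(x)t-r}$ with $0\leq r\leq\kappa t^2/2$. For $|t|\leq R$ this differs from $e^{V'(x)t}$ by at most $\kappa R^2e^{AR}/2$. Integrate against $\mu$.
\end{proof}

\begin{lem}[Sampling]\label{lem:sample}
There is $c\in(0,\sigma]$, depending only on $R,M,\sigma,A$, with the following property. Let $h$ be admissible, and let $\Phi$ be a profile with $h*\Phi\geq m\Phi$ for some $m\in(0,1]$. Put $\delta=c\sqrt m$, $I=[y_--2R,y_++2R]$ and $Y=\delta\mathbb Z\cap I$. Then any weights with
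\begin{equation}\label{eq:tol}
\Phi(y)\leq w_y\leq(1+cm)\Phi(y)
\end{equation}
satisfy $\sum_{y\in Y}w_yh(x-y)\geq0$ for all $x$.
\end{lem}
\begin{proof}
Fix $x$. Only points $y$ in the window $[x-x_+,x-x_-]$ contribute. The window contains at most $3R/\delta$ grid points, and on it $\Phi(y)\leq e^{AR}\Phi(x)$.

Suppose first that the window lies in $I$, and let $F(y)=h(x-y)\Phi(y)$. By the product rule, $F'$ has total variation at most $C_1\Phi(x)$, where $C_1=Me^{AR}(1+4RA+2RA^2)$. The error bound for the trapezoidal rule gives
\begin{equation}
\Big|\delta\sum_{y\in\delta\mathbb Z}F(y)-\int F\Big|\leq\frac{\delta^2}{8}C_1\Phi(x).
\end{equation}
Replacing $\Phi(y)$ by $w_y$ changes $\delta\sum F(y)$ by at most $3RMe^{AR}cm\,\Phi(x)$. Since $\int F\geq m\Phi(x)$, the sum is non-negative once $c$ is small.

Suppose next that the window contains a point to the right of $I$. It then lies to the right of $y_+$. With $u=x-y$, the sum is a positive multiple of $\sum_{u\geq u_0}\rho_uh(u)e^{Au}$ for some $u_0$, where $u$ runs over a grid of spacing $\delta$ and $1\leq\rho_u\leq2$. If $u_0\geq x_+-3\sigma$, every term is non-negative. Otherwise the sum includes at least $\sigma/(2\delta)$ points of $[x_+-2\sigma,x_+-\sigma]$, and so it is at least
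\begin{equation}
\frac{\sigma}{2\delta M}e^{A(x_+-2\sigma)}-\frac{6RM}{\delta}e^{A(x_+-3\sigma)}.
\end{equation}
This is non-negative by Eq.~\eqref{eq:A}. A window containing a point to the left of $I$ is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The case $h\equiv0$ is trivial, so let $h\not\equiv0$. Suppose that $h*\nu\geq0$. Then $h_-\geq0$. Moreover $h*\nu\not\equiv0$, since only the largest $y_j$ contributes near the right end of its support. Hence $G(\alpha)\hat\nu(\alpha)\in(0,\infty]$ for all real $\alpha$, which proves necessity.

Conversely, let $G>0$, which excludes $h_-<0$. If $h_-=0$, the endpoint property shows that $h$ is admissible for suitable parameters. For small $\kappa$, Lemma~\ref{lem:smooth} gives $h*\Phi_\kappa\geq m\Phi_\kappa$ with some $m\in(0,1]$, and Lemma~\ref{lem:sample} gives a catalyst. Choosing rational weights in Eq.~\eqref{eq:tol} and splitting them into equal parts makes its bandwidth zero.

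Now let $h=h_->0$ on $(-\infty,x_0]$. For $n>-x_0$, obtain $h_n$ by multiplying $h$ by the continuous cutoff that rises linearly from $0$ to $1$ on $[-n-1,-n]$. Then $h_n\leq h$, each $h_n$ is admissible for suitable parameters, and $\hat h_n$ increases with $n$. For $\alpha\leq0$,
\begin{equation}
e^{-\alpha x_0}\hat h_n(\alpha)\geq h_-(x_0+n)-\int_{x_0}^\infty|h|,
\end{equation}
which is positive for some $n=n_0$. By continuity and the positivity of $h$ near its right end, $\hat h_{n_0}>0$ outside a compact interval $J\subset(0,\infty)$. On $J$, $\hat h_n\to G$ uniformly. Thus $\hat h_n>0$ on $\mathbb R$ for large $n$. The previous paragraph gives $\nu$ with $h*\nu\geq h_n*\nu\geq0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:trade}}\label{app:upper}

Lemma~\ref{lem:smooth} alone needs a core of length of order $1/\eps$. To shorten it, we cancel the nearly real zeros of $G$ with sine kernels. This is the continuous form of a classical device for polynomials~\cite{Meissner,Curtiss}, and it is also used in Ref.~\cite{KL}. Let $S_{a,\theta}(x)=\theta^{-1}e^{-ax}\sin\theta x$ on $[0,\pi/\theta]$, and zero elsewhere. Direct integration gives
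\begin{equation}\label{eq:kernel}
\big[(\alpha-a)^2+\theta^2\big]\hat S_{a,\theta}(\alpha)=1+e^{(\alpha-a)\pi/\theta}.
\end{equation}
The right-hand side is the transform of a positive measure.

\begin{lem}[Removing zeros]\label{lem:remove}
Let real measures $\mu_n$ on $[-R,R]$ converge in total variation to $\mu\neq0$, with $\hat\mu_n>0$ on $[-A-1,A+1]$. The zeros of $\hat\mu$ in $[-A,A]$ have even total multiplicity $2N$. For large $n$, the zeros of $\hat\mu_n$ converging to them form pairs $a_l\pm i\theta_l$ with $\theta_l>0$, $l=1,\dots,N$. There is $\kappa$ such that, for all large $n$, the profile
\begin{equation}
\Phi=\Phi_\kappa*S_{a_1,\theta_1}*\dots*S_{a_N,\theta_N}
\end{equation}
satisfies $\mu_n*\Phi\geq0$.
\end{lem}
\begin{proof}
The entire function $\hat\mu$ is not identically zero and is non-negative on $[-A-1,A+1]$. Its zeros in $[-A,A]$ are thus finitely many and of even order. By Hurwitz's theorem, exactly $2N$ zeros of $\hat\mu_n$ converge to them. These are not real, so they come in conjugate pairs.

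Let $P_n(\alpha)=\prod_l[(\alpha-a_l)^2+\theta_l^2]$, and let $P$ be its limit. The entire functions $\hat\mu_n/P_n$ converge to $\hat\mu/P$ uniformly on a large circle, and hence inside it. The limit is positive on $[-A,A]$. Thus $\hat\mu_n/P_n\geq c_1>0$ on $[-A,A]$ for large $n$.

If a complex measure $v$ on $[-R,R]$ has $\hat v(z)=0$, then $\hat v(\alpha)/(\alpha-z)$ is the transform of the function $x\mapsto\int_{t>x}e^{z(t-x)}dv(t)$. This function vanishes outside $[-R,R]$, and its $L^1$ norm is at most $2Re^{2R|z|}\|v\|$. Dividing $2N$ times shows that $\hat\mu_n/P_n=\hat u_n$, where the $u_n$ are real measures on $[-R,R]$ of uniformly bounded total variation. By Lemma~\ref{lem:smooth}, one value of $\kappa$ gives $u_n*\Phi_\kappa\geq0$ for all large $n$. By Eq.~\eqref{eq:kernel}, $\mu_n*\Phi$ is the convolution of $u_n*\Phi_\kappa$ with a positive measure.
\end{proof}

\begin{prop}[Linear bound for admissible functions]\label{prop:abstract}
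There is $C$, depending only on $R,M,\sigma,A$, with the following property. If $h$ is admissible and $\hat h\geq m$ on $[-A-1,A+1]$ for some $m\in(0,1]$, then $h*\nu\geq0$ for a non-zero positive measure $\nu$ supported on at most $C/m$ points.
\end{prop}
\begin{proof}
Otherwise there are pairs $(h_n,m_n)$ that need more than $n/m_n$ points. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $m_n$ converges and $h_n$ converges uniformly. The limit of $h_n$ is non-zero, since its maximum is at least $1/M$. Lemma~\ref{lem:remove} therefore applies to $\mu_n=h_n\,dx-\frac12m_n\delta_0$ and gives profiles with $h_n*\Phi\geq\frac12m_n\Phi$.

Using $1-\cos\theta x\leq\theta^2x^2/2$, each removed zero satisfies
\begin{equation}
0=\operatorname{Re}\hat\mu_n(a_l+i\theta_l)\geq\tfrac12m_n-\tfrac12\theta_l^2R^2e^{(A+1)R}\|\mu_n\|.
\end{equation}
Hence the core has length $2A/\kappa+\sum_l\pi/\theta_l=O(m_n^{-1/2})$. Lemma~\ref{lem:sample} samples it with spacing of order $m_n^{1/2}$ and so uses $O(1/m_n)$ points. The implied constants do not depend on $n$, which is a contradiction.
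\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The hinge functions of $\mathcal F$ are admissible with common parameters, and $\eps\leq G(0)$ is bounded on $\mathcal F$. Apply Proposition~\ref{prop:abstract} with $m=\min(\eps,1)$, and then Lemma~\ref{lem:conv}.
\end{proof}

\begin{proof}[Remaining case of Corollary~\ref{cor:rate}(i)]
We may assume that $h=h_{\p,\q}\not\equiv0$. By the endpoint property, $h$ is admissible, with $[x_-,x_+]\subset[\ln s_d(\p),\ln s_1(\p)]$. The non-negative function $h_{\p,\gam}$ is positive inside the latter interval. Choose a non-zero triangular function $\psi$ supported in $[x_-,x_+]$ with $0\leq\psi\leq h_{\p,\gam}$. For $\eta\leq1/2$, the functions $(1-\eta)h+\eta\psi$ are admissible with common parameters, and their transforms are at least $\eta\hat\psi$. By Eq.~\eqref{eq:mix} they lie below $h_{\p,\q'}$. Proposition~\ref{prop:abstract} gives $K(\p,\q')=O(1/\eta)$, as required.
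\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:trade}]
It suffices to prove the bound along any sequence of triples with $\eps>0$ tending to the contact, with a constant independent of $B$ and of the index $n$. Indeed, if no neighbourhood admitted a uniform constant, some sequence would violate this. Since $K_B$ decreases with $B$, we may also take $B$ finite.

For large $n$ the hinge functions $h_n$ are admissible with common parameters. Enlarge $A$ so that $|\alpha^\circ|\leq A$, and apply Lemma~\ref{lem:remove} to $\mu_n=h_n\,dx-\eps^2\delta_0$. Here $N=1$, so $\Phi=\Phi_\kappa*S_{a,\theta}$ satisfies $h_n*\Phi\geq\eps^2\Phi$. Put $T=\pi/\theta$. Lemma~\ref{lem:loc} gives $T=\Theta(\eps^{-1/2})$ and $|a|T=\Lambda+O(\sqrt\eps)$. The grid $Y$ of Lemma~\ref{lem:sample}, with $m=\eps^2$, has $O(\eps^{-3/2})$ points.

We have $\Phi\leq\|\Phi_\kappa\|_1\theta^{-1}\max(1,e^{-aT})$ everywhere. On $[1,T-1]$, $S_{a,\theta}\geq\frac2\pi\min(1,e^{-aT})$. Every point of $Y$ is within a bounded distance of a unit subinterval of $[1,T-1]$, so on $Y$ the profile $\Phi$ is at least a constant times $\min(1,e^{-aT})$. Therefore
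\begin{equation}
\max_Y\Phi\big/\min_Y\Phi=O\big(\eps^{-1/2}e^\Lambda\big).
\end{equation}

Let $w_0=c\,\eps^2\min_Y\Phi$, with $c$ from Lemma~\ref{lem:sample}. Round each $\Phi(y)$ up to an integer multiple $n_yw_0$. These weights obey Eq.~\eqref{eq:tol}, and $n_y=O(\eps^{-5/2}e^\Lambda)$. With $J=\lfloor e^B\rfloor\geq e^B/2$, write $n_y$ as a sum of $\lceil n_y/J\rceil$ integers between $1$ and $J$, and give each summand its own level at the point $y$. All weights now lie between $w_0$ and $e^Bw_0$. By Lemma~\ref{lem:conv},
\begin{equation}
K_B=O\big(\eps^{-3/2}+\eps^{-4}e^{\Lambda-B}\big),
\end{equation}
which proves Eq.~\eqref{eq:trade}.
\end{proof}

\section{Proof of Theorem~\ref{thm:qutrit}}\label{app:qutrit}

In this appendix $\eta>0$ and $|\zeta|$ are small, and $c,C$ denote positive absolute constants that may change from line to line.

\subsection{The hinge function and the gap}

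Let $\ell=2\ln\varphi$ and $z=e^{\alpha\ell}$. The logarithms of the slopes are $(0,-2\ell,2\ell)$ for $\p$ and $(-\ell,\ell,-\ell)$ for $\q^\circ$. The triple is thus nested, and
\begin{align}
\mathcal NZ_{\p}&=z^2+4\varphi^3+\varphi^4z^{-2},\\
\mathcal NZ_{\q^\circ}&=\varphi^4z+\varphi^6z^{-1}.
\end{align}
Expanding with $\varphi^2=\varphi+1$ shows that
\begin{equation}
Z_{\p}-Z_{\q^\circ}=\varphi^{-3}\big(z/\varphi-2+\varphi/z\big)\big(Z_{\q^\circ}-1\big).
\end{equation}
Let $f=h_{\q^\circ,\gam}$, which is positive on $(-\ell,\ell)$ and zero elsewhere. By Eq.~\eqref{eq:G},
\begin{equation}\label{eq:factor}
G_{\p,\q^\circ}(\alpha)=4\varphi^{-3}\sinh^2\!\big[(\alpha-\tfrac12)\ln\varphi\big]\,\hat f(\alpha).
\end{equation}
Since $\hat f>0$ on $\mathbb R$, this is a simple contact at $\alpha^\circ=1/2$. At that point $\hat f=4(1-2/\sqrt5)=4\varphi^{-3}/\sqrt5$.

Put $\q_\zeta=\q^\circ+\zeta(1,0,-1)$, $b=h_{\q_\zeta,\q^\circ}$ and $r=h_{\q_\zeta,\q}$. Then
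\begin{equation}\label{eq:split}
h:=h_{\p,\q}=h_{\p,\q^\circ}-b+r.
\end{equation}
Levels $1$ and $3$ of $\q^\circ$ have equal slopes. Hence $b=(u_1)_++(u_3)_+-(u_1+u_3)_+$, where $u_i=(\q_\zeta)_ie^{-x}-\gamma_i$. This vanishes unless $u_1$ and $u_3$ have opposite signs, so $b$ is supported in $|x+\ell|\leq C|\zeta|$, and
\begin{equation}\label{eq:b}
0\leq b\leq C|\zeta|,\qquad b(-\ell)=\varphi^2|\zeta|.
\end{equation}
Convexity of $(\cdot)_+$ gives $r\geq\eta h_{\q_\zeta,\gam}=\eta(f+b)$. Also, $r$ is supported in $[-2\ell,2\ell]$, and $\|\q-\q_\zeta\|_1\leq2\eta$. Thus
\begin{equation}\label{eq:r}
\eta f\leq r\leq C\eta\,\mathbf 1_{[-2\ell,2\ell]}.
\end{equation}

Outside a fixed bounded interval we have $G\geq1$. Inside it, Eqs.~\eqref{eq:factor}--\eqref{eq:r} give $G\geq\eta\hat f-\hat b\geq c\eta-C\zeta^2$. They also give $G(\frac12)=\hat r(\frac12)-\hat b(\frac12)\leq C\eta$. Hence $\eps=\Theta(\eta)$ for $\zeta^2\leq c_0\eta$ with $c_0$ small. At $\eta=0$ the same identity reads $G(\frac12)=-\hat b(\frac12)$, which is negative for $\zeta\neq0$.

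Let a tilde denote multiplication of a function or measure by $e^{x/2}$. This operation preserves signs and distributes over convolutions. With $(Du)(x)=u(x+\ell)-2u(x)+u(x-\ell)$, Eqs.~\eqref{eq:factor} and~\eqref{eq:split} become
\begin{equation}\label{eq:tilt}
\tilde h=\varphi^{-3}D\tilde f-\tilde b+\tilde r.
\end{equation}
By Lemma~\ref{lem:conv}, $K$ is the least number of points supporting a non-zero positive measure $\tilde\nu$ with $\tilde h*\tilde\nu\geq0$.

\subsection{Lower bound}

Equation~\eqref{eq:sqrt} gives $K\geq c\eta^{-1/2}$, so it remains to show that $K\geq c|\zeta|\eta^{-3/2}$. The idea is that every level of the catalyst creates a narrow dip $-\tilde b$ whose depth is proportional to its weight. The other terms can fill these dips only if the weight is spread over many levels. We make this precise by estimating one quadratic form in two ways, as in Delsarte's bound for codes~\cite{Delsarte}.

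Let $\chi(x)=e^{-|x|/2}$ and $\omega=\sum_{n\in\mathbb Z}\chi(n\ell)\delta_{n\ell}$. On each interval $[n\ell,(n+1)\ell]$, both $\chi$ and $\tilde f$ are linear combinations of $e^{\pm x/2}$, and such a combination is fixed by its two end values. Since $\tilde f(n\ell)=0$ for $n\neq0$, it follows that
\begin{equation}
\tilde f*\omega=\tilde f(0)\,\chi.
\end{equation}
Equation~\eqref{eq:r} gives $\tilde r*\omega\leq C\eta\chi$. With $c_1=\varphi^{-3}\tilde f(0)$, we obtain
\begin{equation}\label{eq:test}
\tilde h*\omega\leq c_1(D\chi+C\eta\chi)-\tilde b*\omega.
\end{equation}
By Eq.~\eqref{eq:b}, $\tilde b*\omega\geq0$ and $(\tilde b*\omega)(0)\geq\tilde b(-\ell)\chi(\ell)=|\zeta|$.

Let $\tilde\nu=\sum_{j=1}^Kw_j\delta_{y_j}$ satisfy $\tilde h*\tilde\nu\geq0$, with $\sum_jw_j=1$. Then $\tilde h*\omega*\tilde\nu\geq0$. Integrate this against $\tilde\nu$, apply Eq.~\eqref{eq:test}, and keep only the diagonal terms of $\tilde b*\omega$. The result is
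\begin{equation}
|\zeta|\sum_jw_j^2\leq c_1\sum_{i,j}w_iw_j\,(D\chi+C\eta\chi)(y_i-y_j).
\end{equation}
The Fourier transform of $\chi$ is $1/(\xi^2+\frac14)$, so the right-hand side equals
\begin{equation}
\frac{c_1}{2\pi}\int\frac{C\eta-4\sin^2(\xi\ell/2)}{\xi^2+\frac14}\,\Big|\sum_jw_je^{i\xi y_j}\Big|^2d\xi.
\end{equation}
The integrand is positive only within $O(\sqrt\eta)$ of the points $2\pi n/\ell$, $n\in\mathbb Z$. Near the $n$th point it is $O(\eta/(1+n^2))$. The integral is therefore at most $C\eta^{3/2}$. Since $\sum_jw_j^2\geq1/K$, we conclude that $K\geq c|\zeta|\eta^{-3/2}$.

\subsection{Upper bound}

Let $n=\lceil\pi/\sqrt\eta\rceil$ and $\vartheta=\pi/n$, so that $\vartheta^2\leq\eta$. Put $\lambda_j=\sin j\vartheta$ for $0\leq j\leq n$, and $\lambda_j=0$ otherwise. Define $\lambda=\sum_j\lambda_j\delta_{j\ell}$ and its translate $\lambda'=\sum_j\lambda_{j+1}\delta_{j\ell}$.

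Consider the measure $(D+\varphi^3\eta)\lambda$. For $1\leq j\leq n-1$, its mass at $j\ell$ is
\begin{equation}
(\varphi^3\eta-2+2\cos\vartheta)\lambda_j\geq3\eta\lambda_j\geq\eta\lambda_{j+1},
\end{equation}
because $\varphi^3>4$ and $\lambda_{j+1}\leq2\lambda_j$. Its mass at $0$ and at $n\ell$ is $\sin\vartheta$, and it has no other mass. Hence $(D+\varphi^3\eta)\lambda\geq\eta\lambda'$. With $b_0(x)=\tilde b(x-\ell)$, Eqs.~\eqref{eq:r} and~\eqref{eq:tilt} give
\begin{equation}\label{eq:step}
\tilde h*\lambda\geq\big(\varphi^{-3}\eta\tilde f-b_0\big)*\lambda'.
\end{equation}

Next let $J=1+\lfloor C_1|\zeta|/\eta\rfloor$ and $\rho=\sum_{i=0}^{J-1}\delta_{i\ell/(4J)}$, with $C_1$ to be chosen. The function $b_0$ is at most $C|\zeta|$ and is supported in $|x|\leq C|\zeta|$. If $J|\zeta|$ is below a small absolute constant, its $J$ translates have disjoint supports, so $b_0*\rho\leq C|\zeta|$. On the support of $b_0*\rho$ we have $\tilde f*\rho\geq J\min_{|x|\leq\ell/2}\tilde f\geq cJ$. We therefore fix $C_1$ so large that $\varphi^{-3}\eta cJ\geq C|\zeta|$. We then take $c_0$ and $\eta_0$ so small that $J|\zeta|\leq|\zeta|+C_1c_0$ meets the requirement above. This gives
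\begin{equation}
\big(\varphi^{-3}\eta\tilde f-b_0\big)*\rho\geq0.
\end{equation}
By Eq.~\eqref{eq:step}, the measure $\tilde\nu=\lambda*\rho$ satisfies $\tilde h*\tilde\nu\geq0$. It is supported on at most $nJ=O(\eta^{-1/2}+|\zeta|\eta^{-3/2})$ points, which completes the proof of Eq.~\eqref{eq:law}. \qed

\end{document}
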